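\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\sW}{\mathrm{sW}}
\newcommand{\NE}[1]{\mathord{\neq}_{#1}}
\newcommand{\DIS}{\mathsf{DIS}}
\newcommand{\ACC}{\mathsf{ACC}}
\newcommand{\ACCN}{\mathsf{ACC}_{\mathbb{N}}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tp}{tp}

\title{A Classification of the Inequality Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
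\maketitle

\begin{abstract}
The inequality problem $\NE{X}$ of a space $X$ asks for a point of $X$ other than a given one, whose description may never be completed. Pauly and Sold\`a showed that, under determinacy, it is the least discontinuous problem with codomain $X$. They asked how its Weihrauch degree depends on $X$, and in particular for the degree of $\NE{\Q}$. We prove that $\NE{\Q}$ is Weihrauch equivalent to Brattka's discontinuity problem $\DIS$, and we determine the continuous Weihrauch degree of $\NE{X}$ for every countably based $T_1$ space. A complete invariant is given by the first finite Cantor--Bendixson derivative of $X$: its index and its size. These degrees form a reversed well-order of length $\omega_1+1$.

We also characterize the countably based $T_0$ spaces with $\NE{X}\equiv_\W^*\DIS$, and we locate the inequality problems of $T_1$ spaces relative to Mourad's hierarchy $\ACCN^\alpha$. The proofs carry Mourad's method of counting attempts by Cantor--Bendixson rank from the domain of a problem to its codomain.
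\end{abstract}

\tableofcontents

\section{Introduction and Contents}
\subsection{Summary of Main Results}

Suppose that an opponent describes a point of a space $X$, pausing at will and perhaps forever, and that we have to describe a different point. No continuous strategy succeeds, because the opponent can copy us. This task is the \emph{inequality problem} $\NE{X}$ of Pauly and Sold\`a \cite{PS}. They show in $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}$ that $\NE{X}\leq_\W^*P$ for every discontinuous problem $P$ with codomain $X$. They ask how the degree of $\NE{X}$ depends on $X$, and single out the Euclidean space $\Q$ as the case of particular interest \cite[Section~6, item~1]{PS}. In this paper we classify $\NE{\Q}$, and we answer the general question for all countably based $T_1$ spaces, hence for all separable metrizable spaces.

Throughout, $X$ and $Y$ are countably based $T_0$ spaces with at least two points. Let $X^{(\alpha)}$ be the $\alpha$'th Cantor--Bendixson derivative of $X$. The \emph{type} of a scattered $T_1$ space is the pair $\tp(X)=(\alpha,k)$, where $\alpha$ is least such that $X^{(\alpha)}$ is finite and $k=|X^{(\alpha)}|$. A $T_1$ space which is not scattered has type $\infty$. Types are ordered lexicographically, with $\infty$ on top.

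\begin{MainTheorem}\label{Main:Types}
Let $X$ and $Y$ be $T_1$ spaces. The following are equivalent.
\begin{enumerate}
\item $\NE{X}\leq_\W^*\NE{Y}$.
\item $\tp(Y)\leq\tp(X)$.
\end{enumerate}
\end{MainTheorem}

The degrees in question therefore form a reversed well-order of length $\omega_1+1$. With ordinals carrying the order topology, it reads
\[
\NE{2}>\NE{3}>\dots>\NE{\omega}>\NE{\omega+1}>\NE{\omega\cdot2+1}>\dots>\NE{\omega^2}>\NE{\omega^2+1}>\dots>\NE{\Q}.
\]
The bottom of this chain can be described without assuming $T_1$. Call two points \emph{incomparable} if each has a neighborhood which omits the other.

\begin{MainTheorem}\label{Main:DIS}
For every space $X$, the following are equivalent.
\begin{enumerate}
\item $\NE{X}\equiv_\W^*\DIS$.
\item There is a nonempty $Z\subseteq X$ such that every open set meeting $Z$ contains two incomparable points of $Z$.
\end{enumerate}
For $X=\Q$ the equivalence is computable: $\NE{\Q}\equiv_\W\DIS$.
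\end{MainTheorem}

For $T_1$ spaces, the second condition says that $X$ is not scattered. Our last main result compares the chain above with Mourad's problems $\ACCN^\alpha$ \cite{Mourad}, which allow $\alpha$ many attempts at $\ACCN$.

\begin{MainTheorem}\label{Main:ACC}
Let $X$ be a $T_1$ space and let $\beta$ be a countable ordinal. The following are equivalent.
\begin{enumerate}
\item $\NE{X}\leq_\W^*\ACCN^{1+\beta}$.
\item $X^{(\beta)}$ is infinite.
\end{enumerate}
\end{MainTheorem}

The implications (2) $\Rightarrow$ (1) of Theorems~\ref{Main:Types}, \ref{Main:DIS} and~\ref{Main:ACC} are Theorems~\ref{Thm:TypeReduction}, \ref{Thm:BelowDIS} and~\ref{Thm:BelowACC}, respectively. The converses are Theorems~\ref{Thm:TypeSeparation}, \ref{Thm:NotBelowDIS} and~\ref{Thm:NotBelowACC}. None of the proofs uses determinacy.

\subsection{Least Discontinuous Problems}
\subsubsection{Restricting the Codomain}

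Brattka \cite{Brattka} introduced $\DIS$ and proved that it is the least discontinuous problem under determinacy, using the Wadge games of Nobrega and Pauly \cite{NP}. Pauly and Sold\`a \cite{PS} refined this by fixing the codomain. They show that $\NE{k}\equiv_\W\ACC_k$ and $\NE{\N}\equiv_\W\ACCN$, that enlarging a space weakens its inequality problem, and that uncountable Polish spaces all give the degree of $\DIS$. They also show that Sierpi\'nski space gives $\mathsf{LPO}$, and they separate $\N\times(\omega+1)$ from a scattered space of the same rank which is not $T_1$. Theorem~\ref{Main:Types} fills the gap between the discrete and the uncountable Polish spaces.

On countable compact metrizable spaces, the type is the homeomorphism invariant of Mazurkiewicz and Sierpi\'nski \cite{MS}. In general it is much coarser than embeddability. For instance, $\omega+1$ and the disjoint sum of $\omega+1$ with $\N$ have the same type, although the sum does not embed into $\omega+1$.

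\subsubsection{Restricting the Domain}

Mourad \cite{Mourad} shows that $\ACCN^\alpha$ is the least problem which is discontinuous on a set of instances whose points have Cantor--Bendixson rank at most $\alpha$. We borrow two ideas from this work. The first is that a rank counts attempts: each refuted guess is followed by a fresh instance of $\ACCN$ and a smaller ordinal. The second is that obstructions can be found on countable compact sets.

We apply both ideas to sets of solutions. An attempt assigns a different point of $X$ to each possible guess, so that the opponent can follow only one of them. If he does, we make a new attempt near the point he followed. Two further ingredients are needed. An attempt may be repeated without lowering the rank, provided that infinitely many repetitions spoil only a single answer of the oracle. Also, an \emph{escape point} reduces infinitely many guesses to finitely many, which is why failures of compactness do not affect the degree. The resulting chain is invisible to Mourad's rank of discontinuity, which is $\infty$ whenever $X$ is $T_1$ and not discrete (Proposition~\ref{Prop:RankInfinity}).

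\section{Background}
\subsection{Notation}

The letters $\sigma,\tau,\rho,s$ denote finite strings and $p,q,r$ denote infinite sequences. The empty string is $\lambda$. We write $\sigma\sqsubset p$ if $\sigma$ is an initial segment of $p$, and $p|_t$ for the initial segment of length $t$. The symbol $\#$ stands for a pause, and $p^-$ is the finite or infinite sequence obtained by deleting every $\#$ from $p$. We say that a string or sequence \emph{lists} the numbers which occur in it.

For each space $X$, fix an enumeration $B_0,B_1,\dots$ of a basis with $B_0=X$. A \emph{name} of $z\in X$ is a sequence $r\in\N^\N$ which lists exactly the $j$ with $z\in B_j$. This is the standard admissible representation of $X$. We put
\[
V(\sigma)=\bigcap\{B_j:\sigma\text{ lists }j\},\qquad N_t(z)=\bigcap\{B_j:j\leq t,\ z\in B_j\},
\]
with $V(\sigma)=X$ if $\sigma$ lists nothing. A string $\sigma\in\N^{<\N}$ extends to a name of $z$ exactly when $z\in V(\sigma)$.

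A sequence $p\in(\N\cup\{\#\})^\N$ \emph{denotes} $z$ if $p^-$ is a name of $z$. A string $\sigma$ \emph{excludes} $w$ if $w\notin V(\sigma)$, and $p$ excludes $w$ if one of its initial segments does. If $p$ denotes $z$, then $p$ does not exclude $z$, but it excludes every point incomparable with $z$.

\subsection{Weihrauch Reducibility}

A \emph{problem} $P$ assigns to each of its instances $p$ a set $P(p)$ of solutions, where instances and solutions are sequences. We write $P\leq_\W^*Q$ if there are continuous partial maps $\Phi,\Psi$ such that, for each instance $p$ of $P$, the sequence $\Phi(p)$ is an instance of $Q$ and $\Psi(p,q)\in P(p)$ for all $q\in Q(\Phi(p))$. We write $\leq_\W$ if the maps are computable, and $\leq_\sW^*$ if $\Psi$ depends only on $q$. See \cite{BGP} for a survey.

We regard $\Phi$ and $\Psi$ as given by monotone maps on strings, so that $\Phi(\sigma)$ and $\Psi(\sigma,\tau)$ are the outputs produced from finite parts of the input. By slowing $\Phi$ down, we may assume that $\Phi(\lambda)=\lambda$ and that $\Phi$ writes at most one symbol for each symbol it reads.

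\begin{Definition}[\cite{PS}]
The instances of $\NE{X}$ are all $p\in(\N\cup\{\#\})^\N$. The solutions to $p$ are the names of those points of $X$ which $p$ does not denote.
\end{Definition}

If $Y$ embeds into $X$, then $\NE{X}\leq_\sW^*\NE{Y}$ \cite{PS}. Indeed, names of points of $Y$ can be translated continuously in both directions, and the translation of instances is made total by writing $\#$ while waiting. By the same argument, the continuous degree of $\NE{X}$ does not depend on the choice of admissible representation. In particular, when $K\subseteq\N^\N$ serves as an oracle we let each point be its own name, so that
\[
\NE{K}(p)=\{q\in K:q\neq p^-\}.
\]
With this convention we take $\DIS$ to be $\NE{2^\N}$, which is Weihrauch equivalent to Brattka's problem \cite{PS}.

We have $\DIS\leq_\W\NE{X}$ for every $X$. To see this, code $r\in\N^\N$ by $c(r)=0^{r(0)}10^{r(1)}1\dots$. Given an instance $p$ of $\DIS$, decode $p^-$ as far as possible, writing $\#$ while waiting. If $r$ solves the resulting instance of $\NE{X}$, then $c(r)\neq p^-$.

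\subsection{Ranks and Types}

We write $\rank(z)=\alpha$ if $z\in X^{(\alpha)}\setminus X^{(\alpha+1)}$, and $\rank(z)=\infty$ if there is no such $\alpha$. The space is \emph{scattered} if no point has rank $\infty$. Derivatives are closed, and ranks are unchanged on passing to an open subspace.

\begin{Lemma}\label{Lem:Ranks}
Let $X$ be a $T_1$ space and let $z\in X$.
\begin{enumerate}
\item If $\rank(z)>\alpha$, then every neighborhood of $z$ contains infinitely many points of $X^{(\alpha)}$.
\item If $\rank(z)<\infty$, then $z$ has a basic neighborhood all of whose other points have smaller rank.
\item If $X$ is scattered, then $X$ is countable and $X^{(\alpha)}=\emptyset$ for some countable $\alpha$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If a neighborhood of $z$ contained only finitely many points of $X^{(\alpha)}$, we could remove those other than $z$ and thereby isolate $z$ in $X^{(\alpha)}$. This gives (1). For (2), take a basic set which isolates $z$ in $X^{(\rank(z))}$. No basic set can serve in (2) for two different points, so a scattered space is countable. The ranks which occur form an initial segment of the ordinals, which gives (3).
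\end{proof}

Thus, if $\tp(X)=(\alpha,k)$, then $X^{(\beta)}$ is infinite for $\beta<\alpha$ and empty for $\beta>\alpha$. If $\tp(X)=\infty$, then every derivative is infinite. We also use types for nonempty open subspaces, including singletons.

For countable $\alpha$ and $k\geq1$, fix a compact set $K_{\alpha,k}\subseteq2^\N$ of type $(\alpha,k)$. We may take a set of $k$ points if $\alpha=0$, and a copy of $\omega^\alpha\cdot k+1$ otherwise. Removing a point of rank $\alpha$ from $K_{\alpha,k+1}$ leaves a space of type $(\alpha,k)$, and for $\alpha>0$ this includes $k=0$.

\section{Solving Inequality Problems in Several Attempts}
\subsection{Attempts and Plans}

All of our reductions use the same backward function, which we construct in this subsection.

\begin{Definition}
An \emph{attempt} in an open set $V\subseteq X$ is a nonempty finite or infinite list of \emph{targets} $w_0,w_1,\ldots\in V$, together with an \emph{escape point} $e\in V$ if the list is infinite. All of these points must be pairwise incomparable. Fix an instance $p$ of $\NE{X}$.
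\begin{itemize}
\item An index $i$ is \emph{engaged} if the list is finite or $p|_i$ does not exclude $e$.
\item The \emph{aim} of $i$ is $w_i$ if $i$ is engaged, and $e$ otherwise.
\item The instance $p$ \emph{refutes $i$ at time $t$} if $p|_t$ excludes the escape point (when there is one) and $i$ is the only engaged index whose target is not excluded by $p|_t$.
\end{itemize}
\end{Definition}

If $p|_t$ excludes $e$, then no index $i\geq t$ is engaged. Hence refutation at time $t$ depends only on $p|_t$.

\begin{Lemma}\label{Lem:Attempt}
Fix an attempt and an instance $p$.
\begin{enumerate}
\item If $p$ refutes $i$ at some time, then $p$ excludes the aim of every other index.
\item If $p$ denotes the aim of $i$, then $p$ refutes $i$ at all sufficiently large times.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) is immediate. For (2), the aim of an index which is not engaged is excluded by $p$. So $i$ is engaged and $p$ denotes $w_i$. Then $p$ never excludes $w_i$, but it excludes the escape point and every other target. Only finitely many indices are engaged, so the exclusions required for a refutation have all occurred by some finite time.
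\end{proof}

\begin{Definition}
A \emph{history} is a finite sequence of pairs $(i,t)$ of natural numbers. A \emph{plan} assigns to certain histories $h$ an attempt in an open set $V_h$. Here $V_\lambda=X$ and
\[
V_{h\cat(i,t)}=V_h\cap N_t(w_i),
\]
where $w_i$ is the $i$'th target of the attempt at $h$.

The \emph{run} of an instance $p$ begins at time $0$ with the attempt at $\lambda$. The attempt at $h$ ends at the first time $t$, no earlier than its beginning, at which $p$ refutes some index $i$. The attempt at $h\cat(i,t)$, if the plan provides one, then begins at time $t+1$.
\end{Definition}

Now let $Q$ be a problem, and let $\Phi$ map instances of $\NE{X}$ continuously to instances of $Q$. Suppose that we have a plan, and a rule for reading \emph{guesses} $a_0,a_1,\dots$ from $p$ and $q\in Q(\Phi(p))$. We say that $q$ \emph{reaches} the $n$'th attempt if, for every $m<n$, the $m$'th attempt in the run of $p$ ends with the refutation of $a_m$.

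\begin{Lemma}\label{Lem:Plan}
Suppose that the following hold for all $p$ and all $q\in Q(\Phi(p))$.
\begin{enumerate}
\item If $q$ reaches the $n$'th attempt, then the plan provides this attempt, and $a_n$ is one of its indices and is determined by finite parts of $p$ and $q$.
\item The solution $q$ reaches only finitely many attempts.
\end{enumerate}
Then $\NE{X}\leq_\W^*Q$. If the plan, the rule, $\Phi$, and membership of targets and escape points in basic sets are all computable, then so is the reduction.
\end{Lemma}
\begin{proof}
We compute $\Psi(p,q)$ in stages. At stage $t$, let $n$ be the last attempt which has begun by time $t$ and which $q$ reaches. Write all $j\leq t$ such that $B_j$ contains the aim of $a_n$. Each stage uses finite parts of $p$ and $q$ and writes at least the number $0$. So $\Psi$ is continuous, and it is computable under the additional hypotheses.

Let $n$ be the last attempt that $q$ reaches, let $h$ be its history, and let $z\in V_h$ be the aim of $a_n$. Suppose that an earlier attempt ended at time $t$ with the refutation of $i$. Every $j$ written during that attempt satisfies $V_h\subseteq N_t(w_i)\subseteq B_j$. From the beginning of the $n$'th attempt onward, $\Psi$ writes exactly the indices of the basic neighborhoods of $z$. Hence $\Psi(p,q)$ is a name of $z$.

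The $n$'th attempt either never ends, or ends with the refutation of an index other than $a_n$. In both cases, Lemma~\ref{Lem:Attempt} shows that $p$ does not denote $z$.
\end{proof}

\subsection{Infinitely Many Attempts}

If attempts never run out, then it suffices to avoid a single infinite sequence of guesses. This is what $\DIS$ provides.

\begin{Theorem}\label{Thm:BelowDIS}
Suppose that $Z\subseteq X$ is nonempty and that every open set meeting $Z$ contains two incomparable points of $Z$. Then $\NE{X}\equiv_\W^*\DIS$. Moreover, $\NE{\Q}\equiv_\W\DIS$.
\end{Theorem}
\begin{proof}
We already know that $\DIS\leq_\W\NE{X}$. For the converse, let the attempt at $h$ consist of two incomparable points of $Z\cap V_h$. This is always possible, since $V_\lambda=X$ and each later $V_h$ contains a previous target.

At time $t$, let $\Phi(p)$ write $i\in\{0,1\}$ if an attempt ends at that time with the refutation of $i$, and $\#$ otherwise. The guesses of $q\in2^\N$ are $a_n=q(n)$. If $q$ reaches every attempt, then $q=\Phi(p)^-$, so $q$ is not a solution to $\Phi(p)$. Lemma~\ref{Lem:Plan} now applies.

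For $X=Z=\Q$, take the basis consisting of $\Q$ and the open intervals with rational endpoints. Let the targets at $h$ be the first two elements of $V_h$ in a fixed computable enumeration of $\Q$. All of the data are then computable.
\end{proof}

\subsection{Attempts Counted by Rank}

When the oracle is the inequality problem of a scattered space $Y$, the guesses will be points of $Y$. Each of them needs a target of at least the same rank.

\begin{Lemma}\label{Lem:Matching}
Let $U$ and $V$ be nonempty open subsets of scattered $T_1$ spaces, with $\tp(U)\leq\tp(V)$. Let $y_0,y_1,\dots$ enumerate $U$ without repetition. There is an attempt in $V$ with one target $w_i$ for each $y_i$ and with $\rank(w_i)\geq\rank(y_i)$.
\end{Lemma}
\begin{proof}
Let $\tp(V)=(\alpha,k)$. Then $U$ has no point of rank greater than $\alpha$, and at most $k$ points of rank $\alpha$. Give the latter distinct targets in $V^{(\alpha)}$. If $U$ is infinite, then so is $V$, and we choose an unused point of $V$ as the escape point. Each remaining $y_i$ has rank less than $\alpha$, so $V^{(\rank(y_i))}$ is infinite. We may therefore give these points unused targets one at a time. Distinct points of a $T_1$ space are incomparable.
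\end{proof}

\begin{Theorem}\label{Thm:TypeReduction}
If $X$ and $Y$ are $T_1$ spaces and $\tp(Y)\leq\tp(X)$, then $\NE{X}\leq_\W^*\NE{Y}$.
\end{Theorem}
\begin{proof}
If $X$ is not scattered, apply Theorem~\ref{Thm:BelowDIS} to the set $Z$ of points of rank $\infty$. This gives $\NE{X}\leq_\W^*\DIS\leq_\W\NE{Y}$. We may thus assume that $X$ and $Y$ are both scattered. We mark the notation belonging to $Y$ with a superscript.

\emph{The plan.} To each history $h$ we attach a nonempty open set $U_h\subseteq Y$ with $\tp(U_h)\leq\tp(V_h)$, starting from $U_\lambda=Y$. Let $h$ have length $n$. Enumerate $U_h$ as $y_0,y_1,\dots$, and take the attempt in $V_h$ given by Lemma~\ref{Lem:Matching}. By Lemma~\ref{Lem:Ranks}(2), there are open sets $O_i$ with
\[
y_i\in O_i\subseteq U_h\cap N^Y_n(y_i)
\]
in which every point other than $y_i$ has rank less than $\rank(y_i)$. Put $U_{h\cat(i,t)}=O_i$. This set has type $(\rank(y_i),1)$. The set $V_{h\cat(i,t)}$ is a neighborhood of $w_i$, so its type is at least $(\rank(w_i),1)$ by Lemma~\ref{Lem:Ranks}(1). The inequality between the types is thus preserved.

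\emph{The guesses.} Let $q$ be a name of a point of $U_h$. The sets $O_i$ cover $U_h$, so there is a least $m$ such that $V^Y(q|_m)$ is contained in some $O_i$. The guess of $q$ at $h$ is the least such $i$. It depends on a finite part of $q$, and the point named by $q$ lies in $O_i$. By induction, whenever $q$ reaches the attempt at $h$, it names a point of $U_h$ and its guess is defined.

\emph{The forward function.} When the $n$'th attempt ends with the refutation of $i$, let $\Phi(p)$ write all $j\leq n$ with $O_i\subseteq B^Y_j$. At all other times it writes $\#$.

It remains to check Condition~2 of Lemma~\ref{Lem:Plan}. Suppose that a name $q$ reaches every attempt in the run of $p$. Let $y^n$ and $O^n$ be the point and the open set belonging to the index refuted in the $n$'th attempt. The sets $O^n$ decrease, and $y^{n+1}\in O^n$. Hence $y^{n+1}$ either equals $y^n$ or has smaller rank. So there is $y$ with $y^n=y$ for all large $n$.

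The point $y$ lies in every $O^n$, and $O^n\subseteq N^Y_n(y)$ for all large $n$. It follows that $\Phi(p)$ denotes $y$. It also follows that $\bigcap_nO^n=\{y\}$, because $Y$ is $T_1$. The point named by $q$ lies in this intersection, so $q$ is not a solution to $\Phi(p)$.
\end{proof}

\section{Separations}
\subsection{Exposed Solutions}

Throughout this subsection, let $\Phi$ and $\Psi$ witness that $\NE{X}\leq_\W^*Q$ for some problem $Q$. The opponent can copy $\Psi$ as long as he has not committed to more than $\Psi$ has. The next lemma is a local form of the diagonal argument which shows that $\DIS$ is discontinuous \cite{Brattka}.

\begin{Definition}
A sequence $q$ is \emph{exposed} at a string $\sigma$ if $V(\Psi(\sigma,\tau))\subseteq V(\sigma)$ for some $\tau\sqsubset q$.
\end{Definition}

Every $q$ is exposed at $\lambda$. If $q$ is exposed at $\sigma$, then it remains exposed when we extend $\sigma$ by $\#$, or by a number which $\Psi$ has already written on reading $\sigma$ and a part of $q$.

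\begin{Lemma}\label{Lem:Copy}
If $q$ is exposed at $\sigma$, then there is an instance $p\sqsupset\sigma$ with $q\notin Q(\Phi(p))$. Moreover, $q$ is exposed at every initial segment of $p$ which extends $\sigma$.
\end{Lemma}
\begin{proof}
Let $\tau\sqsubset q$ witness that $q$ is exposed at $\sigma_0=\sigma$. Obtain $\sigma_{n+1}$ from $\sigma_n$ by appending the first entry of $\Psi(\sigma_n,q|_{|\tau|+n})$ which has not yet been copied, or $\#$ if there is none. Then $q$ is exposed at each $\sigma_n$. Let $p=\bigcup_n\sigma_n$.

Suppose that $q\in Q(\Phi(p))$. Then $\Psi(p,q)$ is a name of some point $z\in V(\Psi(\sigma,\tau))\subseteq V(\sigma)$. The sequence $p^-$ consists of $\sigma^-$ followed by this name, so $p$ denotes $z$. This contradicts the correctness of the reduction.
\end{proof}

\begin{Lemma}\label{Lem:TwoExposed}
Suppose that $Q=\NE{K}$ with $K\subseteq\N^\N$.
\begin{enumerate}
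\item If $q\in K$ is exposed at $\sigma$, then $\Phi(\sigma)^-\sqsubset q$.
\item If two different points of $K$ are both exposed at arbitrarily long initial segments of $p$, then every point of $K$ is a solution to $\Phi(p)$. This applies to $p=\sigma\#^\N$ if two different points are exposed at $\sigma$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Lemma~\ref{Lem:Copy} gives $p\sqsupset\sigma$ with $\Phi(p)^-=q$, which proves (1). In (2), the sequence $\Phi(p)^-$ is an initial segment of two different points, so it is finite.
\end{proof}

\subsection{Compact Sets of Solutions}

Over a compact set of oracle answers, the opponent can copy all of the answers on one schedule. This turns a reduction into an embedding.

\begin{Lemma}\label{Lem:Embedding}
Let $K\subseteq2^\N$ be compact and let $L\subseteq\N^\N$ be closed, each with at least two points. If $\NE{L}\leq_\W^*\NE{K}$, then there is a continuous injection $f:K\to L$.
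\end{Lemma}
\begin{proof}
Use the basis of $L$ consisting of the sets $B_s=\{z\in L:s\sqsubset z\}$, with strings coded by numbers and $\lambda$ coded by $0$. A name of $z$ then lists exactly the initial segments of $z$.

For certain strings $s$ we define a nonempty clopen set $K_s\subseteq K$ and a string $\sigma_s$. We arrange that $B_s\neq\emptyset$, that $\sigma_s$ lists exactly the initial segments of $s$, and that every $q\in K_s$ is exposed at $\sigma_s$. Begin with $K_\lambda=K$ and $\sigma_\lambda=0$.

If $K_s$ is a singleton, we stop at $s$. Otherwise, Lemma~\ref{Lem:TwoExposed} shows that $\Psi(\sigma_s\#^\N,q)$ is a name for every $q\in K_s$. By exposure it names a point of $B_s$, so it lists exactly one string of the form $s\cat i$. By compactness there is a single $t$ such that $\Psi(\sigma_s\#^t,q|_t)$ lists this string for every $q\in K_s$. Let $K_{s\cat i}$ be the set of $q\in K_s$ for which the string is $s\cat i$. Whenever this set is nonempty, let $\sigma_{s\cat i}$ be $\sigma_s\#^t$ followed by the code of $s\cat i$. The requirements are preserved.

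If we stop at $K_s=\{q\}$, let $f(q)$ be any point of $B_s$. For every other $q$, let $f(q)$ be the union of the strings $s$ with $q\in K_s$. This union lies in $L$ because $L$ is closed. The map $f$ sends each clopen set $K_s$ into $B_s$, and the points at which we stop are isolated in $K$. So $f$ is continuous.

Suppose that $q\neq q'$ and $f(q)=f(q')=z$. Then $q,q'\in K_s$ for every $s\sqsubset z$. The instance $p=\bigcup_{s\sqsubset z}\sigma_s$ denotes $z$, and $q$ is a solution to $\Phi(p)$ by Lemma~\ref{Lem:TwoExposed}. But $\Psi(p,q)$ lists every nonempty initial segment of $z$, so it is a name of $z$. This is a contradiction.
\end{proof}

\begin{Theorem}\label{Thm:TypeSeparation}
If $X$ and $Y$ are $T_1$ spaces and $\NE{X}\leq_\W^*\NE{Y}$, then $\tp(Y)\leq\tp(X)$.
\end{Theorem}
\begin{proof}
Suppose that $\tp(X)=(\alpha,k)<\tp(Y)$. Let $K=K_{\alpha,k+1}$, so that $\tp(K)\leq\tp(Y)$. Let $L$ be $K$ with one point of rank $\alpha$ removed, so that $\tp(L)=\tp(X)$. Since $L$ is a zero-dimensional Polish space, we may identify it with a closed subset of $\N^\N$ \cite[Theorem~7.8]{Kechris}. By Theorem~\ref{Thm:TypeReduction},
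\[
\NE{L}\leq_\W^*\NE{X}\leq_\W^*\NE{Y}\leq_\W^*\NE{K}.
\]
Lemma~\ref{Lem:Embedding} gives a continuous injection $f:K\to L$. A continuous injection sends limit points of a set to limit points of its image. By induction, $f$ maps $K^{(\beta)}$ into $L^{(\beta)}$ for every $\beta$. This is impossible for $\beta=\alpha$, where these sets have $k+1$ and $k$ elements.
\end{proof}

This completes the proof of Theorem~\ref{Main:Types}.

\subsection{Spaces Whose Inequality Problem Is Above $\DIS$}

If two points are not incomparable, then the opponent can follow one of them without excluding the other. This yields the converse of Theorem~\ref{Thm:BelowDIS}.

\begin{Theorem}\label{Thm:NotBelowDIS}
If $\NE{X}\leq_\W^*\DIS$, then there is a nonempty $Z\subseteq X$ such that every open set meeting $Z$ contains two incomparable points of $Z$.
\end{Theorem}
\begin{proof}
Fix a reduction $\Phi,\Psi$. Suppose that $q\in2^\N$ is exposed at $\sigma$. Then so are all points sufficiently close to $q$. By Lemma~\ref{Lem:TwoExposed}, $\Psi(\sigma\#^\N,q)$ is a name of a point, which we call $z(\sigma,q)$. Let $Z$ be the set of all points obtained in this way. It is nonempty, since we may take $\sigma=\lambda$.

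Suppose that a basic set $B$ contains some $z(\sigma,q)$, but does not contain two incomparable points of $Z$. After extending $\sigma$ by $\#$'s, we find $\tau\sqsubset q$ with $V(\Psi(\sigma,\tau))\subseteq V(\sigma)\cap B$. Fix distinct $q_0,q_1\in2^\N$ extending $\tau$. We build strings $\sigma=\sigma_0\sqsubset\sigma_1\sqsubset\dots$ at which both $q_0$ and $q_1$ are exposed.

Given $\sigma_n$, the points $z(\sigma_n,q_0)$ and $z(\sigma_n,q_1)$ lie in $Z\cap B$. So there is $i_n\in\{0,1\}$ such that every neighborhood of $z(\sigma_n,q_{i_n})$ contains both points. Let
\[
J_n=\{j\leq n:z(\sigma_n,q_{i_n})\in B_j\}.
\]
Extend $\sigma_n$ by $\#$'s until $\Psi$ has listed all of $J_n$ on both $q_0$ and $q_1$. Then append the elements of $J_n$ to obtain $\sigma_{n+1}$.

Let $p=\bigcup_n\sigma_n$, and fix $i$ such that $i_n=i$ for infinitely many $n$. By Lemma~\ref{Lem:TwoExposed}, $q_i$ is a solution to $\Phi(p)$, so $\Psi(p,q_i)$ is a name of some point $z$. By exposure, $z\in V(\sigma_n)$ for all $n$. Conversely, suppose that $z\in B_j$. Then $\Psi$ lists $j$ after reading finite parts of $p$ and $q_i$, so $z(\sigma_n,q_i)\in B_j$ for all large $n$. Hence $j\in J_n$ for infinitely many $n$. Thus $p$ denotes $z$, which is a contradiction.
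\end{proof}

This completes the proof of Theorem~\ref{Main:DIS}.

\section{Comparison with the $\ACCN^\alpha$ Hierarchy}
\subsection{The Number of Attempts Needed}

We recall the problems of \cite{Mourad}. For each countable $\alpha>0$, fix a nondecreasing map $\ell_\alpha:\N\to\alpha$ such that every $\gamma<\alpha$ is at most some $\ell_\alpha(j)$. The problem $\ACCN^0$ has the single instance $\#^\N$, which has no solution. For $\alpha>0$, the problem $\ACCN^\alpha$ has two kinds of instances.
\begin{itemize}
\item The instance $\#^\N$ is solved by every sequence which begins with a number.
\item An instance $\#^jn\,p$, where $n\in\N$ and $p$ is an instance of $\ACCN^{\ell_\alpha(j)}$, is solved by every sequence which begins with a number other than $n$. It is also solved by every $n\#^kq$ with $q\in\ACCN^{\ell_\alpha(j)}(p)$.
\end{itemize}
An initial segment $\#^{j_1}n_1\dots\#^{j_d}n_d\#^j$ of an instance of $\ACCN^\alpha$ has a \emph{remaining ordinal} $\gamma_d$, where $\gamma_0=\alpha$ and $\gamma_{i+1}=\ell_{\gamma_i}(j_{i+1})$.

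\begin{Theorem}\label{Thm:BelowACC}
If $X$ is $T_1$ and $X^{(\beta)}$ is infinite, then $\NE{X}\leq_\W^*\ACCN^{1+\beta}$.
\end{Theorem}
\begin{proof}
At time $t$, let $\Phi(p)$ write $i$ if an attempt ends at that time with the refutation of $i$, and $\#$ otherwise. A history $h$ determines the output written up to its last refutation, and hence a remaining ordinal $\gamma_h$.

If $\gamma_h=0$, the plan provides no attempt at $h$. Otherwise, write $\gamma_h=1+\beta_h$. We maintain that $V_h\cap X^{(\beta_h)}$ is infinite, and we choose an infinite list of targets and an escape point from this set. Suppose that $h'=h\cat(i,t)$ and $\gamma_{h'}>0$. Then $\beta_{h'}<\beta_h\leq\rank(w_i)$, so $V_{h'}\cap X^{(\beta_{h'})}$ is infinite by Lemma~\ref{Lem:Ranks}(1).

The ordinals $\gamma_h$ decrease along a run. So every run is finite and $\Phi(p)$ is an instance of $\ACCN^{1+\beta}$. The guesses of a solution $q$ are the successive numbers in $q$. If $q$ reaches the history $h$, then a tail of $q$ solves an instance of $\ACCN^{\gamma_h}$. Hence $\gamma_h>0$ and $q$ has a next guess. Lemma~\ref{Lem:Plan} applies.
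\end{proof}

\begin{Theorem}\label{Thm:NotBelowACC}
If $X$ is $T_1$ and $\NE{X}\leq_\W^*\ACCN^{1+\beta}$, then $X^{(\beta)}$ is infinite.
\end{Theorem}
\begin{proof}
Fix a reduction $\Phi,\Psi$. The theorem is the case $\sigma=\tau=\lambda$ of the following claim.

\begin{Claim}
Suppose that $\Phi(\sigma)$ has remaining ordinal $1+\eta$ and that $\Phi(\sigma)^-=n_1\dots n_d$. Let $\tau=n_1\#^{k_1}\dots n_d\#^{k_d}$, and suppose that $V(\Psi(\sigma,\tau))\subseteq V(\sigma)$. Then $F=V(\Psi(\sigma,\tau))\cap X^{(\eta)}$ is infinite.
\end{Claim}

We prove the claim by induction on $\eta$. For $m\in\N$, let $q_m=\tau m\#^\N$. Each $q_m$ is exposed at $\sigma$. For $p\sqsupset\sigma$, the sequence $q_m$ is a solution to $\Phi(p)$ unless the $(d+1)$'st number in $\Phi(p)$ exists and equals $m$.

Suppose that $q_m$ and $q_{m'}$, with $m\neq m'$, are both exposed at some $\sigma'\sqsupset\sigma$. By Lemma~\ref{Lem:Copy}, a $(d+1)$'st number in $\Phi(\sigma')$ would have to equal both $m$ and $m'$, so there is none. The same holds for each $\sigma'\#^t$. Hence $\Psi(\sigma'\#^\N,q_m)$ is a name of a point, which we call $z(\sigma',m)$.

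\emph{Step 1: in this situation, $z(\sigma',m)\in F$.} The point lies in $V(\Psi(\sigma,\tau))$, so we need only bound its rank. Fix $\eta'<\eta$ and a basic neighborhood $B$ of $z(\sigma',m)$. Choose $j$ with $\ell_{1+\eta}(j)\geq1+\eta'$. Extend $\sigma'$ by $\#$'s until $\Psi$ has listed the index of $B$ on $q_m$ and the output of $\Phi$ ends in $\#^j$. Apply Lemma~\ref{Lem:Copy} to this string and $q_m$, obtaining an instance $p$.

The $(d+1)$'st number in $\Phi(p)$ is $m$. Let $\sigma''\sqsubset p$ be shortest such that $\Phi(\sigma'')$ contains this number. Since $\Phi$ writes one symbol at a time, $\Phi(\sigma'')^-=n_1\dots n_dm$. Its remaining ordinal is $1+\eta''$ for some $\eta''$ with $\eta'\leq\eta''<\eta$. As $q_m$ is exposed at $\sigma''$, a sufficiently long $\tau''=\tau m\#^k$ satisfies
\[
V(\Psi(\sigma'',\tau''))\subseteq V(\sigma'')\cap B.
\]
By the induction hypothesis, $B$ contains infinitely many points of $X^{(\eta')}$. Since $B$ was arbitrary, $z(\sigma',m)\in X^{(\eta'+1)}$. Since $\eta'<\eta$ was arbitrary, $z(\sigma',m)\in X^{(\eta)}$.

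\emph{Step 2: $F$ is infinite.} Suppose not. By Step~1, there are $m\neq m'$ with $z(\sigma,m)=z(\sigma,m')=z$. Since $X$ is $T_1$, there is a basic set $B$ with $B\cap F=\{z\}$. Extend $\sigma$ by $\#$'s to a string $\sigma_0$ on which $\Psi$ has listed the index of $B$ for both $q_m$ and $q_{m'}$.

Suppose that $q_m$ and $q_{m'}$ are both exposed at $\sigma_n\sqsupset\sigma_0$. By Step~1, the points $z(\sigma_n,m)$ and $z(\sigma_n,m')$ lie in $B\cap F$, so both equal $z$. Extend $\sigma_n$ by $\#$'s until $\Psi$ has listed, on both sequences, every $j\leq n$ with $z\in B_j$. Append these numbers to obtain $\sigma_{n+1}$. Both sequences remain exposed.

The instance $p=\bigcup_n\sigma_n$ denotes $z$, since $z\in F\subseteq V(\sigma)$. No $\Phi(\sigma_n)$ contains a $(d+1)$'st number, so $q_m$ is a solution to $\Phi(p)$. The name $\Psi(p,q_m)$ lists every basic neighborhood of $z$. As $X$ is $T_1$, it is a name of $z$, which is a contradiction.
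\end{proof}

This completes the proof of Theorem~\ref{Main:ACC}.

\subsection{The Ranks of the Discontinuities}

For the opposite direction we use Mourad's rank-$\alpha$ discontinuity game for a problem $P$. In each round, Player~1 plays an instance $p$ and Player~2 answers with some $q\in P(p)$. Player~1 then picks $\rho\sqsubset q$, and Player~2 picks $\sigma\sqsubset p$. All later instances must extend $\sigma$, and all later answers must extend $\rho$. Player~1 counts the rounds down from $\alpha$ and wins if Player~2 is ever unable to answer. By \cite[Theorem~2]{Mourad}, Player~1 has a winning strategy if and only if $\ACCN^\alpha\leq_\W^*P$, if and only if $P$ has a discontinuity of rank at most $\alpha$.

\begin{Proposition}\label{Prop:RankInfinity}
Let $X$ be a $T_1$ space. Then $\ACCN^\alpha\leq_\W^*\NE{X}$ for some countable $\alpha$ if and only if $X$ is discrete.
\end{Proposition}
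\begin{proof}
If $X$ is discrete, then it embeds into $\N$, so $\ACCN^1\equiv_\W^*\NE{\N}\leq_\W^*\NE{X}$.

Otherwise, fix a point $z$ which is not isolated, and a name of $z$. Player~2 answers with this name for as long as Player~1's instances do not denote $z$. Suppose that Player~1 plays an instance $p$ which denotes $z$, and let $\rho$ be the longest string he has picked so far (or $\lambda$). The neighborhood $V(\rho)$ of $z$ contains a point $w\neq z$. Player~2 answers with a name of $w$ extending $\rho$, and picks $\sigma\sqsubset p$ which excludes $w$. She can repeat this answer in every later round, so she never loses.
\end{proof}

Together with Theorem~\ref{Main:Types}, this gives a strictly descending $\omega_1$-sequence of discontinuous problems whose discontinuities all have rank $\infty$.

\section{Concluding Remarks}
\subsection{Strong Reducibility}

The backward function of Lemma~\ref{Lem:Plan} watches the instance. Without this ability, the classification is much finer.

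\begin{Proposition}
Let $Y\subseteq\N^\N$. Then $\NE{X}\leq_\sW^*\NE{Y}$ if and only if $Y$ embeds into $X$. In particular, $\NE{\Q}\not\leq_\sW^*\DIS$.
\end{Proposition}
\begin{proof}
We noted one direction in Section~2.2. For the other, fix a strong reduction $\Phi,\Psi$. Suppose that $q\in Y$ is a solution to some $\Phi(p)$. Then $\Psi(q)$ is a name of a point $f(q)$. For every name $r$ of $f(q)$ we must have $\Phi(r)^-=q$, since otherwise $q$ would be a solution to $\Phi(r)$.

Some $q\in Y$ is a solution to $\Phi(\#^\N)$, and every other point of $Y$ is then a solution to $\Phi(\Psi(q))$. So $f$ is defined on all of $Y$, and it is continuous and injective. Let $s\sqsubset q$, and choose $\rho\sqsubset\Psi(q)$ with $s\sqsubset\Phi(\rho)^-$. If $f(q')\in V(\rho)$, then $\rho$ extends to a name of $f(q')$, and so $s\sqsubset q'$. Thus $f^{-1}$ is continuous.
\end{proof}

\subsection{Other Spaces}

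The $T_1$ hypothesis cannot be dropped from Theorem~\ref{Main:Types}. Sierpi\'nski space and the discrete two-point space would both receive the type $(0,2)$. Their inequality problems are equivalent to $\mathsf{LPO}$ and $\ACC_2$ \cite{PS}, which have different continuous degrees. For spaces which are not $T_1$, Theorem~\ref{Main:DIS} identifies those at the bottom, but we have not classified the others. We have also used a countable basis throughout.

\begin{Question}
Is there a similar invariant for $\NE{X}$ when $X$ ranges over all countably based $T_0$ spaces, or over all admissibly represented $T_1$ spaces?
\end{Question}

\end{document}
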